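# Thermodynamics of the anisotropic spin-½ transverse XY chain with Dzyaloshinskii-Moriya interaction: Exact solution for correlated Lorentzian disorder and its Gaussian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derzhko and Richter (Phys. Rev. B **59**, 100 (1999)) found the exact density of states of the isotropic XY chain with Dzyaloshinskii-Moriya interaction and one Lorentzian variable per bond. We obtain exact solutions for *anisotropic* chains in which all couplings and the transverse field fluctuate together. The disorder ranges from correlated Lorentzian variables to independent variables with Gaussian tails. The density of states is found on the lattice at all energies. It has Dyson and Griffiths singularities, whose amplitudes we calculate.

---

The free-fermion representation of XY chains [1] reduces their thermodynamics to a density of states, but few random chains allow this density to be calculated. Dyson's solution [2,3] covers gamma-distributed squared couplings, and Lloyd's [4,5] covers a Lorentzian field in the isotropic chain. Using the method of John and Schreiber [6], Derzhko and Richter [7,8] treated a Lorentzian exchange or a Lorentzian Dzyaloshinskii-Moriya (DM) interaction, with the field fixed by the adjacent couplings. Three-site interactions [9] and other tight-binding chains [10–12] were solved later. All these models reduce to fermions without pairing. For a chain with two unequal, nonzero exchange couplings and a transverse field, the exact densities of states known to us are those of continuum limits [13]. The exact multichannel results of Refs. [14,15] also concern the continuum, and the solvable block matrices of Ref. [16] are not statistically homogeneous.

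Anisotropy defeats the contour integration of Refs. [4–9]. That method needs each random variable to multiply a semidefinite matrix, whereas every term of a Bogoliubov-de Gennes matrix has a symmetric spectrum. Here we use instead a change of random variables that preserves the spectrum and alters the probability distribution only at the ends of the chain. It is a step of the QR algorithm, whose relation to the Toda lattice is classical [17]. The resulting formula is a two-channel counterpart of the scalar ones in Refs. [10,11,18], which were obtained through β-ensembles. To our knowledge it gives the first exact lattice density of states for a random anisotropic XY chain in a random transverse field.

Consider an open chain of $N$ spins ½,

$$H=\sum_{n=1}^N\Omega_ns_n^z+2\sum_{n=1}^{N-1}\sum_{\alpha,\alpha'=x,y}J_n^{\alpha\alpha'}s_n^\alpha s_{n+1}^{\alpha'},\tag{1}$$

where $J_n$ is a real $2\times2$ matrix. The DM interaction is $D_n=J_n^{xy}-J_n^{yx}$. Let $E_1,\dots,E_N\ge0$ be the fermion energies. We take the probability distribution

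$$\text{const}\times\prod_{k=1}^N(\Gamma^2+E_k^2)^{-s}\prod_{n=1}^N d\Omega_n\prod_{n=1}^{N-1}\chi(J_n)\,d^*J_n,\qquad d^*J=\frac{dJ}{|\det J|^{\nu}}.\tag{2}$$

This is a nearest-neighbour version of the Lorentzian matrix ensemble [19]. It is expressed through independent variables in (5) below. There are two cases.

*Model (i).* The exchange is $J_n=\mathrm{diag}(J_n^x,J_n^y)$ with positive entries, and

$$\nu=1,\qquad\chi(J)=(J^x)^{2P}(J^y)^{2Q},\qquad P,Q>0,\qquad s>P+Q+\tfrac12 .$$

The difference $P-Q$ controls the typical anisotropy.

*Model (ii).* The exchange $J_n$ is any invertible matrix, and

$$\nu=2,\qquad\chi(J)=|\det J|^{2P},\qquad Q=P>\tfrac12,\qquad s>2P+1 .$$

Successive rotations of the spins about $z$ remove $J_n^{xy}+J_n^{yx}$. This model is therefore the Hamiltonian of Ref. [8] with anisotropic exchange, and with exchange, DM interaction and field all random.

In both cases the matrices $J$ form a group, $d^*J$ is its invariant measure, and $\chi$ is multiplicative. We write

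$$c=s-\tfrac12,\qquad\tilde\chi(J)=\frac{|\det J|^{2(P+Q)}}{\chi(J)},$$

and denote by $\partial$ the derivative under a common shift of $P$ and $Q$ at fixed $s$. A bar denotes the disorder average. We set $\Gamma=1$ unless it is displayed.

The Majorana operators $\gamma_n^{x,y}=\sigma_1^z\cdots\sigma_{n-1}^z\sigma_n^{x,y}$ bring (1) to the form $H=-\frac i4\gamma^TA\gamma$. The matrix $A$ is real, antisymmetric and block tridiagonal:

$$A_{nn}=\Omega_n\varepsilon,\qquad A_{n,n+1}=-A_{n+1,n}^T=\varepsilon^TJ_n,\qquad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3}$$

Its eigenvalues are $\pm iE_k$. Block elimination, together with $\varepsilon R^{-1}\varepsilon^T=R^T/\det R$, gives $\prod_k(1+E_k^2)=\det(1+A)=\prod_n\det R_n$, where

$$R_1=1+\Omega_1\varepsilon,\qquad R_{n+1}=1+\Omega_{n+1}\varepsilon+\frac{J_n^TR_n^TJ_n}{\det R_n}.\tag{4}$$

Starting from $X_1=0$, define numbers $\xi_n$ and matrices $X_n$ successively by

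$$\begin{aligned}S_n&=1+X_n^TX_n,\\ \Omega_n&=\xi_n\sqrt{\det S_n}+\xi_{n-1}\det X_n,\\ J_n&=\sqrt{(1+\xi_n^2)\det S_n}\;S_n^{-1/2}X_{n+1}.\end{aligned}\tag{5}$$

Since $X^T\varepsilon X=\varepsilon\det X$, induction in (4) shows that $R_n=S_n^{1/2}(1+\xi_n\varepsilon)S_n^{1/2}$. Thus $\det R_n=(1+\xi_n^2)\det S_n$.

The substitution (5) is triangular, with $d\Omega_n=\sqrt{\det S_n}\,d\xi_n$ and $d^*J_n=d^*X_{n+1}$. Moreover $\chi(J_n)=(1+\xi_n^2)^{P+Q}\tilde\chi(S_n)^{1/2}\chi(X_{n+1})$. Hence (2) factorizes, and **all $\xi_n$ and $X_n$ are independent**. Apart from $X_1=0$, their laws are proportional to

$$(1+\xi^2)^{P+Q-s}d\xi\;\cdot\;\chi(X)\,\tilde\chi(S)^{1/2}(\det S)^{-c}\,d^*X\qquad(n<N),\tag{6}$$

$$(1+\xi^2)^{-s}d\xi\;\cdot\;\chi(X)(\det S)^{-c}\,d^*X\qquad(n=N).\tag{7}$$

These are scalar and matrix beta integrals [20], which converge under the stated conditions. In particular $\|J_n\|$ has a finite moment of some positive order, and $\ln|\det J_n|$ has finite variance.

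For $s=P+Q+1$ in model (i), the bulk $\xi_n$ are Lorentzian. The simplest example is $P=Q=\frac12$, $s=2$, built from three independent standard Lorentzian sequences $x_n,y_n,\xi_n$:

$$\begin{gathered}J_n^x=|x_{n+1}|\sqrt{(1+\xi_n^2)(1+y_n^2)},\qquad J_n^y=|y_{n+1}|\sqrt{(1+\xi_n^2)(1+x_n^2)},\\ \Omega_n=\xi_n\sqrt{(1+x_n^2)(1+y_n^2)}+\xi_{n-1}|x_ny_n|.\end{gathered}\tag{8}$$

In model (ii), rotation invariance of $X_{n+1}$ allows us to write $J_n=\sqrt{\det S_n}\,S_n^{-1/2}(\xi_n+\varepsilon)X_{n+1}$. Without the site matrices $S_n$ and $X_n$, this would be a random exchange, a constant DM interaction and the field $\xi_{n-1}+\xi_n$. That is the correlation rule of Ref. [8] with $a=1$.

Away from the ends, the couplings are stationary and have a finite range of dependence. Cutting every $m$th bond changes the fraction of levels below any energy by $O(1/m)$. The law of large numbers for the resulting segments shows that the distribution of the $E_k$ converges weakly, in probability, to a nonrandom distribution $\mathcal N(E)$. We determine it through

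$$\Lambda(v)=\int\ln\frac{v+E^2}{1+E^2}\,d\mathcal N(E),\qquad v=\omega^2,\quad\omega>0.\tag{9}$$

To define the change of variables, let $g=g(A)=(v-A^2)(1-A^2)^{-1}$. This matrix is symmetric, with eigenvalues between $1$ and $v$. Write

$$g^{1/2}=OL,\qquad A'=O^TAO=LAL^{-1}.\tag{10}$$

Here $O$ is orthogonal, and $L$ is block lower triangular with symmetric positive definite diagonal blocks $L_n$. This factorization is unique and smooth. The two expressions for $A'$ agree because $g$ commutes with $A$.

The first expression shows that $A'$ is antisymmetric. The second shows that it vanishes above the first block superdiagonal. So $A'$ has the form (3), with

$$J_n'=(\det L_n)\,L_n^{-1}J_nL_{n+1}^{-1}.\tag{11}$$

In model (i), $A$ anticommutes with $\Sigma=\bigoplus_n\mathrm{diag}(1,-1)$. Then $g$, $O$ and $L$ commute with $\Sigma$, the $L_n$ are diagonal, and $A'$ again belongs to model (i). Finally $g(A')^{-1/2}=O^TL^{-1}$, so the same construction with $g^{-1}$ inverts the map.

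We next show that this map preserves $\prod d\Omega_n\prod d^*J_n$. Extend it to the space of all real antisymmetric matrices, restricted in model (i) to those anticommuting with $\Sigma$. Lebesgue measure on this space is a superposition of Haar measures on orbits $A=V^TA_0V$, where $V$ is orthogonal and, in model (i), commutes with $\Sigma$. On an orbit the map is induced by the bijection $V\to V'$ defined by $g(A_0)^{1/2}V=V'L$.

Variations $dV=Vu$ and $dV'=V'u'$ satisfy $u'=LuL^{-1}-dL\,L^{-1}$. A block diagonal $u$ gives $u'=u$, because it only conjugates $L$. For general $u$ and $j<k$,

$$u'_{jk}=\sum_{j'\le j,\;k'\ge k}L_{jj'}\,u_{j'k'}\,(L^{-1})_{k'k}.\tag{12}$$

This linear map is triangular. Its diagonal pieces $u_{jk}\to L_ju_{jk}L_k^{-1}$ have determinants $(\det L_j/\det L_k)^\nu$. The Jacobian on the extended space is therefore the product of these factors over all $j<k$.

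By (10), the blocks $A_{jk}$ with $k>j+1$ transform by the same rule (12). At a block tridiagonal $A$ they vanish, so the variation of $L$ does not affect them to first order. These transverse directions thus account for exactly the factors with $k>j+1$. The Jacobian on block tridiagonal matrices is what remains:

$$\prod_{n<N}\left(\frac{\det L_n}{\det L_{n+1}}\right)^\nu=\prod_{n<N}\left|\frac{\det J_n'}{\det J_n}\right|^\nu .$$

This proves the invariance.

The spectral factor in (2) is also unchanged. For the remaining factor, (11) gives $\chi(J_n')/\chi(J_n)=\tilde\chi(L_n)/\chi(L_{n+1})$. In both models $\prod_{n=1}^N\tilde\chi(L_n)=\prod_{n=1}^N\chi(L_n)$. In model (ii) this holds because $\tilde\chi=\chi$. In model (i), $-A^2$ has the form $MM^T\oplus M^TM$ on the eigenspaces of $\Sigma$. The two parts of $g$ then have equal determinants, so $\prod(L_n)_{11}=\prod(L_n)_{22}$.

Only the end factors survive. For every integrable function $\mathcal F$ we obtain

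$$\overline{\mathcal F(A)}=\overline{\varphi\,\tilde\varphi\,\mathcal F(A')},\qquad\varphi=\chi(L_1),\quad\tilde\varphi=1/\tilde\chi(L_N).\tag{13}$$

From $g=L^TL$ and $[(1+A)^{-1}]_{NN}=R_N^{-1}$ we find

$$L_1^{-2}=(g^{-1})_{11}=1+\frac{1-v}{2\omega}\,(G_{11}+G_{11}^T),\qquad T\equiv L_N^2=g_{NN}=1+\frac{v-1}{1+\xi_N^2}\,S_N^{-1},\tag{14}$$

where $G=(\omega+A)^{-1}$. Both $\varphi$ and $\tilde\varphi$ lie between positive constants independent of $N$, and $\tilde\varphi$ depends on the last site alone.

The factor $\varphi$ depends only weakly on distant sites. To see this, fix a unit vector $\hat e\in\mathbb R^2$ and put $m_k=\sum_{n\ge k}|G_{n1}\hat e|^2$, so that $m_1\le\omega^{-2}$. Take the scalar product of the rows $n>k$ of $(\omega+A)G_{\cdot1}\hat e$ with $G_{n1}\hat e$ and sum. Antisymmetry leaves only the bond $k$, which gives

$$\omega m_{k+1}\le\|J_k\|\sqrt{(m_k-m_{k+1})\,m_{k+1}}.$$

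Hence $m_{k+1}\le r_km_k$, where $r_k=\|J_k\|^2/(\omega^2+\|J_k\|^2)<1$.

Let $\varphi_k$ be $\varphi$ calculated for the chain cut after site $k$. The resolvent identity gives

$$|\varphi-\varphi_k|\le C\min\Big(1,\ \|J_k\|\prod_{n\le k}r_n^{1/2}\Big).$$

Now use $\min(1,x)^2\le x^\eta$ with small $\eta>0$, the Schwarz inequality, and the independence of alternate $J_n$. This yields, uniformly in $N$,

$$\overline{(\varphi-\varphi_k)^2}\le C'e^{-\lambda k},\qquad\lambda>0.\tag{15}$$

We can now extract the bulk quantity (9) from the boundary identity (13). Let $Z=\overline{\tilde\varphi}=\overline{\tilde\chi(T)^{-1/2}}$, an average over the single-site law (7). Write $\langle\,\cdot\,\rangle=\overline{\tilde\varphi\,(\cdot)}/Z$. The choice $\mathcal F=1$ gives $\overline{\varphi\tilde\varphi}=1$, so $Z\,\overline{\varphi_{N-2}}\to1$ by (15).

Next choose for $\mathcal F$ the function

$$W=\sum_{n=1}^{N-1}\frac nN\,j_n,\qquad j_n=\ln|\det J_n|-\overline{\ln|\det J_n|}.$$

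By (11), the map adds $\ln\det L_n-\ln\det L_{n+1}$ to $j_n$. Summation by parts turns (13) into

$$0=\overline{\varphi\tilde\varphi\left(W+\Lambda_N-\tfrac12\ln\det T\right)},\qquad\Lambda_N=\frac{\ln\det L}N=\frac1N\sum_k\ln\frac{v+E_k^2}{1+E_k^2}.\tag{16}$$

Let $N\to\infty$. The variable $\Lambda_N$ is bounded and converges in probability to $\Lambda$, so it contributes $\Lambda$.

For $2\le n\le N-2$, the variable $j_n$ involves only sites $n$ and $n+1$, and is independent of $\varphi_{n-1}\tilde\varphi$. By (15), $|\overline{\varphi\tilde\varphi j_n}|\le Ce^{-\lambda n/2}$. The terms of $W$ with $n\le N-2$ therefore contribute $O(1/N)$ in total.

In the remaining terms we may replace $\varphi$ by $\varphi_{N-2}$. By (5), $j_{N-1}$ is the centred $\ln|\det X_N|$ plus a centred function of site $N-1$. It follows that

$$\Lambda=\left\langle\tfrac12\ln\det T-\ln|\det X_N|\right\rangle+\overline{\ln|\det X_N|}.\tag{17}$$

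Since $\partial\ln\chi=\partial\ln\tilde\chi=2\ln|\det|$, differentiation of the normalized average over (7) identifies (17) as

$$\Lambda(v)=-\tfrac12\,\partial\ln Z(v).\tag{18}$$

It remains to evaluate $Z$. Take $0<v<1$ and put $z=(v+\xi_N^2)/(1+\xi_N^2)$. Then $T=1-(1-z)Y$ with $Y=S_N^{-1}$. Let $F(z)$ be the average of $\tilde\chi(T)^{-1/2}$ over $Y$, and let $\mathrm B$ be Euler's beta function. The $\xi_N$ integral becomes

$$Z=\frac{(1-v)^{1/2-c}}{\mathrm B(c,\frac12)}\int_v^1\frac{\Psi(z)\,dz}{\sqrt{z-v}},\qquad\Psi(z)=(1-z)^{c-1}F(z).\tag{19}$$

A positive factor in $\Psi$ that is independent of $z$ only adds a real constant to $\partial\ln Z$. It will not affect the density of states, and we drop such factors.

In model (i), $Y_{11}$ and $Y_{22}$ are independent beta variables with parameters $(c-P,P)$ and $(c-Q,Q)$. Euler's integral gives

$$F={}_2F_1(Q,c-P;c;1-z)\;{}_2F_1(P,c-Q;c;1-z).$$

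Applying Euler's transformation to the second factor, we get

$$\Psi(z)=(1-z)^{c-1}z^{Q-P}f(z)^2,\qquad f(z)={}_2F_1(Q,c-P;c;1-z).\tag{20}$$

In model (ii), $Y$ has the matrix beta law. In terms of $e_1=\mathrm{tr}\,Y$ and $e_2=\det Y$, with $h=1-z$ and $\Delta=1-he_1+h^2e_2$,

$$F\propto\iint e_2^{\,c-P-3/2}(1-e_1+e_2)^{P-3/2}\,\Delta^{-P}\,de_1\,de_2 .$$

Substitute $p_1=h(1-e_1+e_2)/\Delta$ and $p_2=he_2$. Then $\Delta=z(1-p_2)/(1-p_1)$ and $de_1de_2=\Delta\,dp_1dp_2/[h^2(1-p_1)]$. The integrand separates into

$$h^{1-c}z^{-1/2}\;p_1^{P-3/2}(1-p_1)^{-1/2}\;p_2^{\,c-P-3/2}(1-p_2)^{-1/2}.$$

The domain $0<e_2<1$, $2\sqrt{e_2}<e_1<1+e_2$ becomes $0<\sqrt{p_1}<(\sqrt h-\sqrt{p_2})/(1-\sqrt{hp_2})$. With $p_i=\tanh^2t_i$ and $h=\tanh^2\theta$, this is $t_1+t_2<\theta$. Hence

$$\Psi(z)=z^{-1/2}\!\!\iint\limits_{\substack{t_1,t_2>0\\t_1+t_2<\theta}}\!\!w_P(t_1)\,w_{c-P}(t_2)\,dt_1dt_2,\qquad z=\frac1{\cosh^2\theta},\tag{21}$$

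where $w_a(t)=2\tanh^{2a-2}t\,/\,[\mathrm B(a-\frac12,\frac12)\cosh t]$ is a probability density on $t>0$.

Both (20) and (21) continue analytically to $\mathrm{Im}\,z>0$ and across the negative axis. For (21), rescale $t_1,t_2$ by $\theta$ and note that $w_a$ is analytic for $\mathrm{Re}\,t>0$. Thus (18) extends to $\mathrm{Im}\,v>0$. Since $\mathrm{Im}\,\Lambda(-E^2+i0)=\pi\mathcal N(E)$, we arrive at the main result. **For all admissible $P,Q,s$ and every $E>0$,**

$$\boxed{\;\overline{\rho(E)}=\frac{d\mathcal N}{dE},\qquad\mathcal N(E)=-\frac1{2\pi}\,\mathrm{Im}\,\frac{\partial I}{I}\bigg|_{v=-E^2/\Gamma^2+i0},\qquad I=\int_v^1\frac{\Psi(z)\,dz}{\sqrt{z-v}}\;}\tag{22}$$

with $\Psi$ given by (20) for model (i) and by (21) for model (ii). The path passes above $z=0$.

The ratio $\partial I/I$ is meromorphic near the negative axis. It has no poles there, because $0\le\mathrm{Im}\,\Lambda\le\pi$ in the upper half-plane. So the density exists and is real analytic for $E>0$.

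We turn to checks and limiting cases. To first order in $v-1$, both models give $Z=1-(v-1)[(P+Q)c-2PQ]/s$. Then (18) yields

$$\int\frac{E^2}{\Gamma^2+E^2}\,d\mathcal N=\frac{P+Q+\frac12}{s}.$$

The same sum rule follows independently by rescaling all couplings in the normalization integral of (2).

Correlations between sites are not essential for solvability. Let $\Gamma^2=s\to\infty$. By (5) and (6), the $\Omega_n$ and $J_n$ become **independent**, with laws proportional to $e^{-\Omega^2}d\Omega$ and $\chi(J)\,e^{-\mathrm{tr}\,J^TJ}d^*J$. For this chain

$$\int\ln(\omega^2+E^2)\,d\mathcal N=-\tfrac12\,\partial\ln\overline{\tilde\chi(\omega^2+\Omega^2+J^TJ)^{-1/2}}.\tag{23}$$

To prove this, note first that $\mathcal N$ converges weakly, because the $O(1/m)$ cutting estimate is uniform in $s$. With $v=\omega^2/\Gamma^2\le1$ we have

$$\omega^2\le\Gamma^2T\le\omega^2+\Gamma^2(\xi_N^2+X_N^TX_N),$$

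and $\Gamma^2T$ converges in law to $\omega^2+\Omega^2+J^TJ$. The rescaled weight in (17) is therefore bounded, and the rescaled logarithms are uniformly integrable. This gives (23) for differences between two values of $\omega$. The additive constant vanishes, as $\omega\to\infty$ shows.

In model (i), $(J^x)^2$ and $(J^y)^2$ are now gamma variables of shapes $P$ and $Q$. Their averages in (23) are Tricomi functions $U$. After Kummer's transformation, (22) holds at $v=-E^2+i0$ with

$$I=\int_v^\infty\frac{e^{-z}\,z^{Q-P}\,U(Q,1+Q-P,z)^2}{\sqrt{z-v}}\,dz.\tag{24}$$

As a second check, expansion of (23) for this model gives $\int E^4d\mathcal N=(P+Q)^2+3(P+Q)+2PQ+\frac34$. This agrees with the direct average of $\mathrm{tr}A^4/2N$ in the bulk. In model (ii) with $P=1$, formula (23) solves the chain whose field and four exchange components are independent, identically distributed centred Gaussians.

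Finally we examine (22) at low energies, for finite $s$. In model (i) put $\delta=|P-Q|$ and suppose $0<\delta<\frac32$. By symmetry we may take $P>Q$, and we divide $\Psi$ by $f(0)^2$. In model (ii) put $\delta=\frac12$. Choose $\mu$ with $\max(-\delta,-\frac12)<\mu<\min(0,1-\delta)$. Then, as $z\to0$ in the closed upper half-plane,

$$\Psi=z^{-\delta}+O(|z|^\mu),\qquad\partial\Psi=O(|z|^\mu).$$

For (20) this follows from Gauss's connection formula, in its logarithmic form if $\delta=1$. For (21) it follows from $w_a(t)=O(e^{-\mathrm{Re}\,t})$ at large $\mathrm{Re}\,t$, which makes the double integral $1+O(|\theta|e^{-\mathrm{Re}\,\theta})$. The estimates are uniform under small complex common shifts of $P$ and $Q$, so they may be differentiated.

Integrate along the semicircle $|z|=|v|$ and then along $[|v|,1]$, treating the term $z^{-\delta}$ exactly. This gives

$$I=\mathrm B(\tfrac12,\delta-\tfrac12)\,v^{1/2-\delta}+I_0+O(|v|^{\mu+1/2}),\qquad\partial I=-b+O(|v|^{\mu+1/2}),$$

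where

$$b=-\int_0^1z^{-1/2}\,\partial\Psi\,dz.$$

The constant $I_0$ is real, and equals $\int_0^1z^{-1/2}\Psi\,dz>0$ when $\delta<\frac12$. For $\delta=\frac12$ the first term of $I$ is replaced by $-\ln v$. Inserting these expansions in (22), we find as $E\to0$

$$\mathcal N(E)\sim\begin{cases}\dfrac{b\,|\mathrm B(\frac12,\delta-\frac12)|\cos\pi\delta}{2\pi I_0^2}\,(E/\Gamma)^{1-2\delta},&0<\delta<\frac12,\\[3mm]\dfrac{b}{8\ln^2(\Gamma/E)},&\delta=\frac12,\\[3mm]\dfrac{b\,|\cos\pi\delta|}{2\pi\,\mathrm B(\frac12,\delta-\frac12)}\,(E/\Gamma)^{2\delta-1},&\frac12<\delta<\frac32.\end{cases}\tag{25}$$

The amplitude $b$ is strictly positive. In model (i), $f(z)/f(0)$ is the mean of $(1-z)^k$ with weights proportional to $(Q)_k(c-P)_k/[(c)_kk!]$. The logarithmic derivative of these weights is $\sum_{j<k}[(Q+j)^{-1}-(c-P+j)^{-1}]$, which increases strictly with $k$ because $c>P+Q$. Thus $\partial[f(z)/f(0)]$ is the covariance of an increasing and a decreasing function, and is negative.

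In model (ii), let $p_1,p_2$ be independent beta variables with parameters $(P-\frac12,\frac12)$ and $(c-P-\frac12,\frac12)$. With $\psi$ the digamma function, (21) gives

$$b=2\,\partial\,\overline{\ln\cosh(t_1+t_2)}=\psi'(P)-\psi'(c-P)+2\,\partial\,\overline{\ln(1+\sqrt{p_1p_2})}.$$

The difference $\psi'(P)-\psi'(c-P)$ is positive because $c>2P$. The variable $-\ln(p_1p_2)$ is infinitely divisible, with no drift and with Lévy density

$$\left[e^{-(P-1/2)x}+e^{-(c-P-1/2)x}\right]\frac{1-e^{-x/2}}{x(1-e^{-x})}.$$

This decreases with $P$ for $c>2P$. So $p_1p_2$ increases stochastically, and the last term of $b$ is nonnegative.

Model (ii) therefore has Dyson's singularity for all admissible parameters. Model (i) has it on the two lines $P-Q=\pm\frac12$, with continuously varying Griffiths exponents on either side. These are the spectral signatures of random Ising criticality [13,21]. The entropy per site at inverse temperature $\beta$,

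$$\int\left[\ln\Big(2\cosh\frac{\beta E}2\Big)-\frac{\beta E}2\tanh\frac{\beta E}2\right]d\mathcal N(E),$$

accordingly vanishes as $b\ln2/(8\ln^2\beta\Gamma)$ for $\delta=\frac12$, and as $\beta^{-|1-2\delta|}$ in the other cases of (25).

In conclusion, formula (22) gives the exact density of states, and with it the entropy and specific heat at every temperature, for anisotropic transverse XY chains with and without DM interaction. Compared with Ref. [8], isotropy is no longer required, there are three or five random variables per site instead of one, and the tails can be varied from Lorentzian to Gaussian. The solvable family has its own restrictions. The field has a symmetric distribution whose width is tied to that of the exchange, and the formula of Ref. [8] is not a special case of (22). An added uniform field and the spin correlations are not covered by the present calculation.
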